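\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Sing}{SS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Holomorphic motions of hypersurfaces]{Extension of holomorphic motions of hypersurfaces and its obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the extension problem of Sullivan and Thurston in higher dimensions, with moving hypersurfaces in place of moving points. For a hyperbolic family of possibly singular hypersurfaces over the unit disc, we prove that every point of the complement lies on a global holomorphic section avoiding the hypersurfaces if and only if a local gradient inequality holds. We deduce that a holomorphic motion of any hyperbolic collection of hypersurfaces extends to a branched holomorphic motion of the ambient manifold over the whole disc. In dimension one this is S\l odkowski's theorem. We also construct a motion of ten curves on a quadric surface for which the branching cannot be removed, and give applications to hyperplane arrangements and to deformations with constant Milnor number.
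\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Holomorphic motions are a basic tool in complex dynamics and Teichm\"uller theory. By the $\lambda$-lemma of Ma\~n\'e--Sad--Sullivan \cite{MSS} and Lyubich \cite{Ly}, a holomorphic motion of a subset of $\PP^1$ over the unit disc $\Delta$ extends to its closure. D.~Sullivan and W.~Thurston \cite{ST} extended the motion to all of $\PP^1$ over a smaller disc, and L.~Bers and H.~Royden \cite{BR} did so over the disc of radius $1/3$. The extension over $\Delta$ itself reduces to the \emph{holomorphic axiom of choice} of \cite{ST}: given finitely many disjoint holomorphic graphs over $\Delta$, every other point lies on a holomorphic graph which avoids them. This was proved by Z.~S\l odkowski \cite{Sl}. A second proof, based on a nonlinear $\dbar$-equation, was given by E.~Chirka \cite{Ch}.

Much less is known when the moving space has higher dimension. G.~Buzzard and K.~Verma \cite{BV} extended motions of Julia sets in $\C^2$ by working along one-dimensional leaves. R.~Dujardin and M.~Lyubich \cite{DL} introduced branched holomorphic motions, in which different graphs may meet. Continuous trivializations with holomorphic leaves are the subject of Whitney's fibering conjecture. They were constructed by R.~Hardt and D.~Sullivan \cite{HS} and by A.~Parusi\'nski and L.~P\u aunescu \cite{PP}, locally in the parameter and after a suitable stratification. For related existence results for analytic graphs in polynomial hulls, under convexity assumptions on the fibers, see \cite{Wh}.

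In this paper, we consider the following form of the problem of Sullivan and Thurston in dimension $n$: \emph{if a hypersurface moves holomorphically over $\Delta$, can every other point be moved holomorphically over all of $\Delta$ without meeting it?} A graph and a moving hypersurface have complementary dimensions, so their intersections cannot be removed by a small perturbation.

Let $p:\X\to\Delta$ be a proper holomorphic submersion with connected $n$-dimensional fibers $X_t$, for instance $\Delta\times\PP^n$. The three points of Montel's theorem are replaced by a \emph{hyperbolic collection} of hypersurfaces, see Definition \ref{def:hyp}. Any collection containing $2n+1$ hyperplanes of $\PP^n$ which stay in general position is hyperbolic. Our main result is the following criterion.

\begin{thm}\label{main}
Let $\Z\subset\X$ be the union of a finite hyperbolic collection of families of hypersurfaces. The two conditions below are equivalent.
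\begin{itemize}
\item[1)] Every point of $\X\setminus\Z$ lies on a holomorphic section $\Delta\to\X\setminus\Z$.
\item[2)] Near every point of $\Z$, in coordinates $(t,x)$ with $p(t,x)=t$, a local equation $f$ of $\Z$ satisfies $|\partial_tf|\le C|\nabla_xf|$ for some constant $C$.
\end{itemize}
\end{thm}

The singularities of $\Z$ are otherwise arbitrary, and $C$ may grow arbitrarily fast as $|t|\to1$. We will show that a holomorphic motion forces condition 2). This gives the following extension theorem.

\begin{thm}\label{motion}
Let $(\Z_a)_{a\in A}$ be a finite or infinite hyperbolic collection, and write $Z_{a,t}=\Z_a\cap X_t$. Let $h$ be a holomorphic motion of $\bigcup_aZ_{a,0}$ such that $h_t(Z_{a,0})=Z_{a,t}$ for all $a$ and $t$. Then there is a compact set $\G$ of holomorphic sections $\Delta\to\X$ such that
\begin{itemize}
\item[(i)] $\G$ contains the leaves of $h$, and its members cover $\X$;
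\item[(ii)] for each $a$, every member of $\G$ is contained in $\Z_a$ or disjoint from $\Z_a$.
\end{itemize}
In particular, every point outside $\bigcup_a\Z_a$ lies on a section over $\Delta$ which meets no $\Z_a$.
\end{thm}

Thus $h$ extends to a branched holomorphic motion of $X_0$. For $X_t=\PP^1$ each new section is again a hypersurface, so the theorem can be iterated, and one recovers S\l odkowski's theorem. It is natural to ask whether an unbranched continuous extension also exists in higher dimensions. The answer is negative.

\begin{thm}\label{counter}
There is a holomorphic motion over $\Delta$ of a hyperbolic collection of ten curves in $\PP^1\times\PP^1$, and a point outside these curves, such that the motion has no continuous extension to any neighborhood of that point. The same failure occurs for a motion of six lines and three conics in $\PP^2$.
\end{thm}

The existence part of Theorem \ref{main} comes from a result which needs no hyperbolicity. A \emph{polynomial curve} in an affine variety means the image of a non-constant morphism from $\mathbb A^1$.

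\begin{thm}\label{small}
Let $\Z$ be an ample family of hypersurfaces satisfying condition 2) of Theorem \ref{main}. Suppose that $q\in X_{t_0}\setminus\Z$ lies on no polynomial curve of $X_{t_0}\setminus\Z$. Then for every $r\in(|t_0|,1)$ there is a holomorphic section of $\X\setminus\Z$ over $\Delta_r=\{|t|<r\}$ passing through $q$.
\end{thm}

As in Chirka's proof, we continue the problem to a $\dbar$-equation on the sphere. We solve it by Gromov's continuity method \cite{Gro}, which also underlies the existence of sections of Hamiltonian fibrations \cite{LMP}. Our equation is singular along $\Z$, and the main step is an a priori estimate which keeps the solutions away from $\Z$. We do not know whether Theorem \ref{small} holds with $r=1$, or at points of polynomial curves. Theorem \ref{counter} concerns the whole disc, and we make no claim about continuous extensions over smaller discs.

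The paper is arranged in the following way. In Section \ref{sec1}, we introduce hyperbolic collections and study the gradient inequality. In Section \ref{sec2}, we solve the $\dbar$-equation and prove Theorem \ref{small}. In Section \ref{sec3}, we prove Theorem \ref{main} and Theorem \ref{motion}. Section \ref{sec4} treats hyperplanes and isolated singularities, and contains the proof of Theorem \ref{counter}.

\section{Preliminaries}\label{sec1}

In this section, we will fix our terminology and give several forms of the gradient inequality.

\subsection{Families of hypersurfaces}

A \emph{family of hypersurfaces} is a closed analytic hypersurface $\Z\subset\X$ which contains no fiber of $p$. We call it \emph{ample} if, over each $\Delta_r$ with $r<1$, it is the support of an effective divisor which is ample on the fibers. The union of an ample family with any other family is ample: one gives the first divisor a large multiplicity. In $\Delta\times\PP^n$ every non-empty family is ample.

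\begin{defn}
A \emph{holomorphic motion} of $E\subset X_0$ is a continuous injection $h:\Delta\times E\to\X$ such that each \emph{leaf} $t\mapsto h_t(x):=h(t,x)$ is a holomorphic section of $p$ with $h_0(x)=x$.
\end{defn}

A holomorphic map from a connected Riemann surface to $\X$ is \emph{adapted} to $\Z$ if its image is contained in $\Z$ or disjoint from $\Z$. By Hurwitz's theorem, applied to local equations of $\Z$, a locally uniform limit of adapted maps is adapted.

\begin{defn}\label{def:hyp}
A collection of families of hypersurfaces is \emph{hyperbolic} if it has finitely many members $\D_1,\dots,\D_k$ such that $\bigcup_i\D_i$ is ample and, for each $t$, every holomorphic map $\C\to X_t$ adapted to all the $\D_i$ is constant.
\end{defn}

The second requirement is Green's condition for hyperbolic embedding \cite{Green}. It has the following standard consequence.

\begin{lemma}\label{normal}
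Let $r_j\le1$ tend to $1$, and let $u_j$ be a holomorphic section over $\Delta_{r_j}$ adapted to all the $\D_i$. Then a subsequence of $(u_j)$ converges locally uniformly on $\Delta$.
\end{lemma}

\begin{proof}
Otherwise, since $p$ is proper, the derivatives of the $u_j$ are unbounded on a compact subset of $\Delta$. By the rescaling lemma of Brody \cite{Brody} and Zalcman, after passing to a subsequence there are $t_j\to t\in\Delta$ and $\rho_j\to0$ such that $u_j(t_j+\rho_j\zeta)$ converges to a non-constant map $\C\to X_t$. This map is adapted to all the $\D_i$, a contradiction.
\end{proof}

\subsection{The gradient inequality}

Let $\C_\Z$ be the constant sheaf on $\Z$, extended by zero, and let $\Sing(\C_\Z)$ be its microsupport \cite[Chapter V]{KS}. We identify a complex covector with its real part. By definition, a covector lies outside $\Sing(\C_\Z)$ if it has a neighborhood $\mathcal U\subset T^*\X$ such that
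\begin{equation}\label{test}
\bigl(R\Gamma_{\{\varphi\ge0\}}\C_\Z\bigr)_y=0
\end{equation}
for every point $y$ and every real $C^1$ function $\varphi$ with $\varphi(y)=0$ and $d\varphi(y)\in\mathcal U$.

Let $f$ be a holomorphic function, not necessarily reduced, whose zero set is locally $\Z$. Denote by $W_f$ the closure in $T^*\X$ of $\{(y,c\,df(y)):df(y)\ne0,\ c\in\C\}$. We will use the following result, see \cite{Gi} and \cite{BMM}.

\begin{thm}\label{char}
The characteristic variety of the $D$-module $\mathcal O[1/f]$ is the union of the zero section and $W_f\cap\{f=0\}$. Consequently, outside the zero section,
\[
\Sing(\C_\Z)=W_f\cap\{f=0\}.
\]
\end{thm}

For the second assertion, let $j$ be the inclusion of $\{f\ne0\}$. The solution complex of $\mathcal O[1/f]$ is $j_!\C$, whose microsupport is the characteristic variety, and there is an exact sequence $0\to j_!\C\to\C\to\C_\Z\to0$.

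\begin{prop}\label{equiv}
For $y_0\in\Z$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $(y_0,dt)\notin\Sing(\C_\Z)$;
\item[(b)] $|\partial_tf|\le C|\nabla_xf|$ near $y_0$, for some $C$;
\item[(c)] $|\partial_tf|\le C\bigl(|\nabla_xf|+|f|\log\frac1{|f|}\bigr)$ near $y_0$ and outside $\Z$, for some $C$.
\end{itemize}
In particular, (b) does not depend on the coordinates or on the function $f$ with zero set $\Z$.
\end{prop}

\begin{proof}
Condition (b) fails exactly when there are points $y_j\to y_0$ with $\partial_tf(y_j)\neq0$ and $df(y_j)/\partial_tf(y_j)\to dt$, that is, when $(y_0,dt)\in W_f$. So (a) and (b) are equivalent by Theorem \ref{char}. Clearly (b) implies (c).

By the \L ojasiewicz gradient inequality, $|f|^\theta\le C'|df|$ near $y_0$ for some $\theta<1$. Hence $|f|\log\frac1{|f|}=o(|df|)$ at $y_0$. The last term of (c) can therefore be absorbed in the other two, and (b) follows.
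\end{proof}

\begin{defn}
We say that $\Z$ is \emph{non-characteristic} if these conditions hold at each of its points.
\end{defn}

\section{Existence of sections over smaller discs}\label{sec2}

In this section, we will prove Theorem \ref{small}. Let $\Z$, $q$, $t_0$ and $r$ be as in its statement. Fix $R\in(r,1)$ and put
\[
Y:=p^{-1}(\Delta_R)\setminus\Z .
\]

\subsection{A lift of $\partial/\partial t$}

Over a neighborhood of $\overline{\Delta}_R$, the family $\Z$ is the zero set of a section $s$ of a relatively ample line bundle $L$. Choose a Hermitian metric on $L$ with positive curvature on the fibers. After multiplying it by $e^{-c|t|^2}$ with $c$ large, its curvature form $\omega$ is K\"ahler near $p^{-1}(\overline\Delta_R)$. We scale the metric so that
\[
\phi:=-\log\|s\|^2\ge0,\qquad \omega=i\partial\dbar\phi\quad\text{on }Y .
\]
The function $\phi+(R^2-|t|^2)^{-1}$ is a strictly plurisubharmonic exhaustion of $Y$. Thus $Y$ is Stein, and we fix a closed embedding $Y\subset\C^N$.

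\begin{lemma}\label{lift}
There is a smooth $(1,0)$-vector field $V$ on $Y$ such that
\[
p_*V=\frac{\partial}{\partial t},\qquad \sup_Y|V|_\omega<\infty,\qquad \sup_Y|\partial\phi(V)|<\infty .
\]
\end{lemma}

\begin{proof}
Since $p^{-1}(\overline\Delta_R)$ is compact, by a partition of unity it suffices to construct $V$ near each of its points. Away from $\Z$ any smooth lift will do. Near a point of $\Z$, let $f$ represent $s$ in a local frame, and set
\[
V:=\frac{\partial}{\partial t}-\frac{\partial_tf}{|\nabla_xf|^2+|f|^2}\sum_{\alpha=1}^n\overline{\partial_{x^\alpha}f}\,\frac{\partial}{\partial x^\alpha}.
\]
This field is smooth outside $\Z$. By Proposition \ref{equiv} (b) it is bounded, and
\[
|Vf|=\frac{|\partial_tf|\,|f|^2}{|\nabla_xf|^2+|f|^2}\le C|f| .
\]
As $\phi+\log|f|^2$ is smooth across $\Z$, the function $\partial\phi(V)$ is bounded.
\end{proof}

Choose a smooth map $g:\PP^1\to\Delta_R$ with $g(\zeta)=\zeta$ for $|\zeta|\le r$, and put
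\[
g_\lambda:=t_0+\lambda(g-t_0),\qquad 0\le\lambda\le1 .
\]
All these maps take values in one compact subset of $\Delta_R$. We consider the following equation for $u:\PP^1\to Y$:
\begin{equation}\label{eq}
p\circ u=g_\lambda,\qquad \dbar u=V(u)\,\dbar g_\lambda,\qquad u(t_0)=q .
\end{equation}
Solutions of class $W^{1,4}$ are smooth by elliptic regularity, and they are holomorphic on $\Delta_r$. For $\lambda=1$, the restriction of a solution to $\Delta_r$ is the required section.

\subsection{A priori estimates}

From now on $C$ denotes constants independent of $\lambda$ and of the solution $u$. Let $\omega_0$ be the Fubini--Study form of $\PP^1$. By Lemma \ref{lift}, $|\dbar u|_\omega\le C$. Since $\omega$ is exact on $Y$, we have
\[
u^*\omega=\bigl(|\partial u|^2-|\dbar u|^2\bigr)\omega_0\ge-C\omega_0,\qquad\int_{\PP^1}u^*\omega=0 .
\]
It follows that
\begin{equation}\label{area}
\int_{\Delta_r}u^*\omega\le C .
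\end{equation}
We first bound $\phi\circ u$ near $t_0$.

\begin{lemma}\label{local}
There is $\rho>0$ such that every solution of \eqref{eq} satisfies $\phi\circ u\le\phi(q)+1$ on the disc $|\zeta-t_0|\le\rho$.
\end{lemma}

\begin{proof}
If not, there are solutions $u_j$ and radii $\rho_j\to0$ such that the maps $v_j(\zeta):=u_j(t_0+\rho_j\zeta)$ satisfy
\begin{equation}\label{max}
v_j(0)=q,\qquad \max_{|\zeta|\le1}\phi\circ v_j=\phi(q)+1 .
\end{equation}
They are holomorphic on discs which exhaust $\C$. Let $m_j(T)$ be the mean of $\phi\circ v_j$ over $|\zeta|=T$. By Stokes' formula and \eqref{area},
\[
\pi T\,m_j'(T)=\int_{|\zeta|<T}v_j^*\omega\le C .
\]
Hence $m_j(T)\le\phi(q)+1+C\log T$ for each $T\ge1$ and all large $j$. The function $\phi\circ v_j$ is non-negative and subharmonic, so it is at most $3m_j(T)$ on $|\zeta|\le T/2$. Moreover $p\circ v_j\to t_0$. Thus the $v_j$ map each compact set into a fixed compact subset of $Y\subset\C^N$.

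By Montel's theorem, a subsequence converges to a holomorphic map $v:\C\to X_{t_0}\setminus\Z$. By \eqref{max}, $v$ is non-constant and $v(0)=q$. By \eqref{area} it has finite area, so it extends to a holomorphic map $\PP^1\to X_{t_0}$ by removal of singularities \cite[Chapter 4]{MS}. Then $v(\C)$ is a polynomial curve through $q$, contrary to our assumption.
\end{proof}

Next we pass from this disc to the whole sphere. Put $\Phi:=\phi\circ u$ and
\[
\beta:=(u^*\partial\phi)^{0,1}=\partial\phi(V(u))\,\dbar g_\lambda .
\]
By Lemma \ref{lift}, $|\beta|\le C$. Taking the $(1,0)$-part of $d\Phi=u^*\partial\phi+\overline{u^*\partial\phi}$ gives
\[
u^*\partial\phi=\partial\Phi+\beta-\bar\beta .
\]
Since $\omega=-i\,d\partial\phi$, we get
\begin{equation}\label{jensen}
u^*\omega=i\partial\dbar\Phi-i\,d(\beta-\bar\beta).
\end{equation}
Let $F$ be the real function of mean zero with $i\partial\dbar F=i\,d(\beta-\bar\beta)$. The gradient of the Green function of $\PP^1$ is integrable, so integration by parts gives $|F|\le C\sup|\beta|\le C$. By \eqref{jensen}, the function $\Psi:=\Phi-F$ satisfies $i\partial\dbar\Psi\ge-C\omega_0$. Green's formula at a maximum point of $\Psi$ now yields
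\[
\int_{\PP^1}(\max\Psi-\Psi)\,\omega_0\le C .
\]
The integrand is non-negative, and $\Psi\le C$ on the disc of Lemma \ref{local}. Restricting the integral to this disc, we find $\max\Psi\le C$. Therefore
\begin{equation}\label{c0}
\phi\circ u\le C\quad\text{on }\PP^1 .
\end{equation}

By \eqref{c0}, all solutions take values in one compact subset of $Y$, near which $V$ is smooth. Regarded as maps to $\C^N$, they are uniformly bounded, and $\dbar u$ is a smooth function of $(\lambda,\zeta,u)$. The $L^4$ estimates for $\dbar$ then give uniform bounds in $W^{1,4}$, and inductively in every $W^{k,4}$. We have obtained

\begin{prop}\label{compact}
The set of pairs $(\lambda,u)$ satisfying \eqref{eq} is compact in the $C^\infty$ topology.
\end{prop}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem \ref{small}]
Since $Y\to\Delta_R$ is a submersion, the pairs $(\lambda,u)$ with
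\[
u\in W^{1,4}(\PP^1,Y),\qquad p\circ u=g_\lambda,\qquad u(t_0)=q
\]
form a Banach manifold with boundary, submersive over $[0,1]$. Let $\mathcal B$ be its connected component containing $(0,q)$, where $q$ also denotes the constant map. Because $p_*V=\partial/\partial t$, the form
\[
\mathcal F(\lambda,u):=\dbar u-V(u)\,\dbar g_\lambda
\]
has vertical values. It defines a smooth section of the bundle over $\mathcal B$ with fiber $L^4(\PP^1,\Lambda^{0,1}\otimes u^*T_{\X/\Delta})$.

At a zero of $\mathcal F$, its linearization in $u$ is a real-linear Cauchy--Riemann operator on $u^*T_{\X/\Delta}$, restricted to the sections vanishing at $t_0$. This bundle has degree zero, as $\mathcal B$ is connected. By the Riemann--Roch theorem \cite[Appendix C]{MS}, the operator is Fredholm of real index $2n-2n=0$.

For $\lambda=0$ a solution is a holomorphic map from $\PP^1$ to the Stein manifold $Y$, so it equals $q$. The linearization at this solution is the standard operator $\dbar$ on $\C^n$-valued functions vanishing at $t_0$, which is bijective. By Proposition \ref{compact} and the implicit function theorem, for each small $\lambda$ there is exactly one solution, and it is regular.

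Suppose that there is no solution for $\lambda=1$. The zero set of $\mathcal F$ is compact and Fredholm maps are locally proper. So we can add to $\mathcal F$ a small combination of finitely many smooth sections, supported near the zero set and away from $\lambda=0,1$, in such a way that the zero set stays compact and, by Sard's theorem, becomes transverse. It is then a compact one-dimensional manifold with exactly one boundary point, which is impossible. Hence \eqref{eq} has a solution for $\lambda=1$.
\end{proof}

\section{Extension over the whole disc}\label{sec3}

In this section, we will prove the criterion and apply it to holomorphic motions.

\subsection{The criterion}

The necessity of the gradient inequality is a local statement.

\begin{prop}\label{necessary}
Let $f$ be a bounded holomorphic function on $\Delta_{2\varepsilon}\times B$, where $B\subset\C^n$ is a ball centered at $0$, with $f(0,0)=0$ and $f(0,\cdot)\not\equiv0$. Suppose that every point near $(0,0)$ at which $f\ne0$ lies on the graph of a holomorphic map $x:\Delta_{2\varepsilon}\to B$ along which $f$ has no zero. Then $|\partial_tf|\le C|\nabla_xf|$ near $(0,0)$.
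\end{prop}

\begin{proof}
We may assume that $|f|<1$. For $|t|<\varepsilon$, Cauchy's estimate gives $|x'(t)|\le C$. Along the graph, $\log\frac1{|f|}$ is a positive harmonic function. So Harnack's inequality gives
\[
|\partial_tf+x'(t)\cdot\nabla_xf|\le\frac2\varepsilon\,|f|\log\frac1{|f|}\qquad(|t|<\varepsilon).
\]
Thus condition (c) of Proposition \ref{equiv} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume 1). By Lemma \ref{normal}, the sections disjoint from $\Z$ form an equicontinuous family. Hence those passing close to a given point of $\Z$ remain in a fixed coordinate chart over a fixed disc, and Proposition \ref{necessary} gives 2).

Assume 2), and let $q\in\X\setminus\Z$. The family $\Z$ is ample. A polynomial curve in a fiber of $\X\setminus\Z$ would be adapted to all the $\D_i$, so there is no such curve. By Theorem \ref{small}, there are sections through $q$ over discs $\Delta_{r_j}$, $r_j\to1$, which avoid $\Z$. By Lemma \ref{normal}, a subsequence converges to a section over $\Delta$. The limit is adapted to $\Z$ and passes through $q$, so it avoids $\Z$.
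\end{proof}

\subsection{Holomorphic motions}

A motion of $\Z\cap X_0$ is defined only on the hypersurface, and need not be differentiable in the space variable. It nevertheless controls $df$ in a full neighborhood of $\Z$.

\begin{prop}\label{trace}
Let $\Z$ be a family of hypersurfaces which is the image of a holomorphic motion $h$ of $Z_0=\Z\cap X_0$. Then $\Z$ is non-characteristic.
\end{prop}

\begin{proof}
The map $h:\Delta\times Z_0\to\Z$ is a proper continuous bijection, hence a homeomorphism. Write $t=t_1+it_2$. By Cauchy's formula, $\xi:=(\partial h/\partial t_1)\circ h^{-1}$ is a continuous real vector field along $\Z$, and $dt_1(\xi)=1$. Given $y_0\in\Z$, choose a neighborhood $\mathcal U$ of $(y_0,dt_1)$ such that $\eta(\xi(y))>0$ whenever $(y,\eta)\in\mathcal U$ and $y\in\Z$.

We verify \eqref{test}, which is trivial for $y\notin\Z$. Let $y\in\Z$, $\varphi(y)=0$ and $d\varphi(y)\in\mathcal U$. Near $h^{-1}(y)$ the continuous function $\varphi\circ h$ is strictly increasing in $t_1$. Therefore
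\[
(t_1,t_2,x)\longmapsto\bigl(\varphi(h(t,x)),t_2,x\bigr)
\]
is a local homeomorphism to $\mathbb R^2\times Z_0$. So $y$ has a basis of neighborhoods in $\Z$ of the form $(-\delta,\delta)\times N$, on which $\varphi$ is the first projection. The inclusion of $(-\delta,0)\times N$ in such a neighborhood is a homotopy equivalence, which proves \eqref{test}. Thus condition (a) of Proposition \ref{equiv} holds.
\end{proof}

\begin{prop}\label{infinite}
Let $(\Z_a)_{a\in A}$ be a hyperbolic collection all of whose finite unions are non-characteristic. Then the set $\G$ of holomorphic sections over $\Delta$ adapted to every $\Z_a$ is compact, and its members cover $\X$.
\end{prop}

\begin{proof}
Let $S\subset A$ be a finite set containing the indices of $\D_1,\dots,\D_k$. Denote by $\G_S$ the set of sections adapted to $\Z_a$ for all $a\in S$. It is compact by Lemma \ref{normal}, so the union of its members is closed. By Theorem \ref{main} this union contains the dense set $\X\setminus\bigcup_{a\in S}\Z_a$, so it equals $\X$. For each $q\in\X$, the non-empty compact sets $\{u\in\G_S:u(p(q))=q\}$ decrease as $S$ increases. They therefore have a common element, which lies in $\G=\bigcap_S\G_S$.
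\end{proof}

\begin{proof}[Proof of Theorem \ref{motion}]
By Proposition \ref{trace}, every finite union of the $\Z_a$ is non-characteristic, and Proposition \ref{infinite} applies. Since $h_t$ is injective and maps $Z_{a,0}$ onto $Z_{a,t}$, each leaf of $h$ is adapted to every $\Z_a$, and so belongs to $\G$.
\end{proof}

\section{Examples}\label{sec4}

In this section, we will discuss two cases where the gradient inequality can be checked without a given motion, and then construct the motion of Theorem \ref{counter}.

\subsection{Hyperplane arrangements}

\begin{cor}
Let $\ell_a(t)$, $a\in A$, be non-zero linear forms on $\C^{n+1}$ depending holomorphically on $t\in\Delta$. Assume that the rank of each finite set of these forms is independent of $t$, and that $2n+1$ of them are in general position. Then for every $q\in\PP^n$ there is a holomorphic map $u:\Delta\to\PP^n$ with $u(0)=q$ such that, for all $a$ and $t$,
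\[
\ell_a(t)(u(t))=0\iff\ell_a(0)(q)=0 .
\]
\end{cor}

\begin{proof}
An entire curve adapted to the $2n+1$ hyperplanes lies in the intersection $\PP^{n-k}$ of some $k\ge0$ of them and omits the others. These cut out at least $2(n-k)+1$ hyperplanes in general position in $\PP^{n-k}$, so the curve is constant \cite{Green}. Thus the collection is hyperbolic.

Let $\Z$ be a finite union of the moving hyperplanes. All their intersections are projective subbundles. Blowing them up in order of increasing dimension \cite{DP}, we get a proper modification $\mu:\X'\to\Delta\times\PP^n$, which is an isomorphism outside $\Z$, such that $\X'$ is smooth over $\Delta$ and $\mu^{-1}(\Z)$ has relative normal crossings. In suitable local coordinates $(t,x')$ on $\X'$, the function $f\circ\mu$ is a unit times a monomial in $x'$. Outside $\Z$, the field $\mu_*(\partial/\partial t)$ is a bounded lift $V$ of $\partial/\partial t$ with $|Vf|\le C|f|$. Finitely many such charts cover a fiber of $\mu$, so condition (c) of Proposition \ref{equiv} holds. Now apply Proposition \ref{infinite}.
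\end{proof}

\subsection{Isolated singularities}

Let $f(t,x)$ be a holomorphic germ at $0\in\C\times\C^n$ such that each $f_t=f(t,\cdot)$ has an isolated critical point at $x=0$, with $f_t(0)=0$. By the theorem of L\^e--Saito and Teissier, the Milnor number of $f_t$ at $0$ is constant if and only if $|\partial_tf|\le C|\nabla_xf|$ near the origin, see \cite{LS} and \cite{Greuel}. We get the following branched form of Whitney's fibering property.

\begin{cor}
The Milnor number is constant if and only if a neighborhood of the origin is covered by an equicontinuous family of holomorphic graphs over a fixed disc, along each of which $f$ is identically zero or nowhere zero.
\end{cor}

\begin{proof}
Such a family gives the gradient inequality by Proposition \ref{necessary}.

Conversely, let the Milnor number be a constant $\mu$. Put $J=(\partial_{x^1}f,\dots,\partial_{x^n}f)$ and $\mathfrak m=(x^1,\dots,x^n)$. The algebra $\C\{t,x\}/J$ is free of rank $\mu$ over $\C\{t\}$ and is supported on $x=0$, so $\mathfrak m^\mu\subset J$. By Tougeron's implicit function theorem \cite{To}, adding to $f$ an element of $\mathfrak mJ^2\supset\mathfrak m^{2\mu+1}$ amounts to a change of coordinates preserving $t$. We may therefore assume that $f_t$ is a polynomial of degree $2\mu+1$ whose homogeneous part of top degree is general and independent of $t$.

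By Bertini's theorem, the projective closure of $\{f_0=0\}$ is smooth away from $0$. Add $2n+1$ general fixed hyperplanes. Over a small disc we obtain a hyperbolic collection. Its union satisfies the gradient inequality near $x=0$ and has relative normal crossings elsewhere, so it is non-characteristic, and so are the unions of its subcollections. Proposition \ref{infinite} gives a compact family of sections. By equicontinuity, those passing near the origin remain in our coordinate chart over a smaller fixed disc.
\end{proof}

\subsection{A motion without continuous extension}

We identify the upper half plane $\mathbb H$ with $\Delta$ by $t=(\tau-i)/(\tau+i)$. Let $\wp_\tau$ be the Weierstrass function of $\mathbb Z+\tau\mathbb Z$, with finite branch values $e_1(\tau),e_2(\tau),e_3(\tau)$. The $\mathbb R$-linear map
\[
A_\tau(\zeta)=\frac{(\tau+i)\zeta-(\tau-i)\bar\zeta}{2i}
\]
fixes $1$ and sends $i$ to $\tau$. The relation $k_\tau\circ\wp_i=\wp_\tau\circ A_\tau$ defines a holomorphic motion $k_\tau$ of $\PP^1$, which fixes $\infty$ and sends $e_j(i)$ to $e_j(\tau)$. Fix $c\in\C\setminus\{e_1(i),e_2(i),e_3(i)\}$, and put
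\[
m_\tau(w):=k_\tau(c+w)-k_\tau(c),\qquad b_j(\tau):=e_j(\tau)-k_\tau(c)\ne0 .
\]
Then $m_\tau$ is a holomorphic motion of $\PP^1$ fixing $0$ and $\infty$. It is smooth near $0$, and
\begin{equation}\label{deriv}
m_\tau(w)=\alpha_\tau w+\beta_\tau\bar w+O(|w|^2),\qquad \alpha_\tau\ne0,\quad|\beta_\tau/\alpha_\tau|=|t| .
\end{equation}
We need the following known rigidity property, cf.\ \cite{EKK}.

\begin{lemma}\label{rigid}
If $w:\mathbb H\to\C$ is holomorphic and $w(\tau)\ne b_j(\tau)$ for all $\tau$ and $j$, then $w(\tau)=m_\tau(w(i))$.
\end{lemma}

\begin{proof}
By \cite{Sl}, the motion of the five points $b_1,b_2,b_3,\infty,w$ extends to a motion $H_\tau$ of $\PP^1$. By \cite{BR}, $H_\tau$ is quasiconformal with Beltrami coefficient bounded by $|t|$. The maps $m_\sigma^{-1}\circ H_\sigma$, with $\sigma$ running from $i$ to $\tau$, show that $H_\tau$ and $m_\tau$ are isotopic relative to the first four points. But $m_\tau$ is the Teichm\"uller map in this class, and its Beltrami coefficient has modulus $|t|$. So $H_\tau=m_\tau$ by Teichm\"uller's uniqueness theorem.
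\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $Z_\tau\subset\PP^1\times\PP^1$ be the union of the ten closed curves
\[
z=0,1,\infty;\qquad w=b_1(\tau),b_2(\tau),b_3(\tau),\infty;\qquad zw=b_j(\tau)\quad(j=1,2,3).
\]
By Picard's theorem, the first seven curves already form a hyperbolic collection. The formula
\begin{equation}\label{formula}
h_\tau(z,w):=\left(\frac{m_\tau(zw)}{m_\tau(w)},\,m_\tau(w)\right)
\end{equation}
defines a holomorphic motion of $\PP^1\times\C^*$. We restrict it to $Z_i$, and let it fix the points of $Z_i$ with $w\in\{0,\infty\}$. On the curves $z=0,1,\infty$ it is given by $(z,m_\tau(w))$. On the curve $zw=b_j(i)$ it is given by $(b_j(\tau)/m_\tau(w),m_\tau(w))$. Hence it is continuous on each of the ten closed curves, and it is a holomorphic motion of $Z_i$ which maps each of them onto the corresponding curve of $Z_\tau$.

The point $q=(i,0)$ does not lie on $Z_i$. Suppose that the motion extends continuously to a neighborhood of $q$. The leaf $(z(\tau),w(\tau))$ of a point near $q$ avoids $Z_\tau$. So $w(\tau)$ and $z(\tau)w(\tau)$ are finite and omit the values $b_j(\tau)$. By Lemma \ref{rigid}, the extension is given by \eqref{formula} wherever $w\ne0$. By \eqref{deriv},
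\[
\lim_{\varepsilon\to0^+}h_\tau(i,\varepsilon e^{i\theta})=\left(i\,\frac{\alpha_\tau-\beta_\tau e^{-2i\theta}}{\alpha_\tau+\beta_\tau e^{-2i\theta}},\,0\right).
\]
For $\tau\ne i$ we have $\beta_\tau\ne0$, so this limit depends on $\theta$. This contradicts continuity at $q$.

For the second assertion, take in $\PP^2$ the closures of the five lines and three conics forming $Z_\tau\cap\C^2$, together with the line at infinity, which we fix pointwise. These closures meet the line at infinity only at the two points of the coordinate axes. So the motion is again continuous on each component, and the same argument applies.
\end{proof}

\begin{rem}
In the first example, the set $\G$ of Theorem \ref{motion} contains the leaves \eqref{formula} near $q$, and hence all the limits above. Every compact extension therefore has infinitely many branches through $q$.
\end{rem}

\end{document}
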